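\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof of the Sharp Normalized Covariance Bound\\
for Fixed-Rank External-Field Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the covariance bound conjectured by
\citet[Conjecture~3]{ahm2026} and proved by \citet[Theorem~1.1]{cc2026}.
Fix integers $1\le m<d$ and positive weights $w_1,\ldots,w_d$, and draw an
$m$-element set $S\subseteq\{1,\ldots,d\}$ with probability proportional to
$\prod_{i\in S}w_i$.
Denote by $\Sigma$ the covariance matrix of its indicator vector and by $v$
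the vector of diagonal entries of $\Sigma$, and put $D\coloneqq\diag(v)$ and
$V\coloneqq\sum_i v_i$.
The bound states that
\[
 \Sigma\succeq D-\frac{vv^\top}{V},
\]
and its coefficient $1$ is optimal.
The original proof rests on the Schur positivity of a symmetric function of
degree $5k+2$, obtained by computing all of its Schur coefficients.
We remove this step by choosing a different test vector, for which the
required scalar inequality is a sum of three terms that are nonnegative by
log-concavity.
The rest of the proof consists of one product of $4\times4$ matrices and one
summation identity.
\end{abstract}

\section{Introduction}

\subsection{Fixed-rank measures and their covariance}

Throughout, $d\ge2$ and $1\le m\le d-1$ are integers,
$[d]\coloneqq\{1,\ldots,d\}$, and $w\in(0,+\infty)^d$.
The rank-$m$ external-field measure with weights $w$ is the law
\begin{equation}\label{eq:law}
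 \mathbb P(\mathsf S=S)=\frac{\prod_{i\in S}w_i}{e_m(w)},
 \qquad S\subseteq[d],\quad |S|=m,
\end{equation}
where $e_m$ is the elementary symmetric polynomial of degree $m$.
In survey statistics it is called rejective or conditional Poisson sampling
\citep{hajek1964}.
Let $X\in\{0,1\}^d$ be the indicator vector of $\mathsf S$, and set
\[
 \mu\coloneqq\mathbb E[X],\qquad
 \Sigma\coloneqq\operatorname{Cov}(X),\qquad
 v_i\coloneqq\Sigma_{ii}=\mu_i(1-\mu_i)>0,
\]
\[
 v\coloneqq(v_1,\ldots,v_d)^\top,\qquad
 D\coloneqq\diag(v),\qquad V\coloneqq\sum_{i=1}^d v_i.
\]
We denote the all-ones vector by $\1$, and the positive semidefinite order
by $\succeq$.

\subsection{The sharp normalized covariance theorem}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Cesari and Colomboni]\label{thm:main}
Every law \eqref{eq:law} satisfies
\begin{equation}\label{eq:main}
 \Sigma\succeq D-\frac{vv^\top}{V}.
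\end{equation}
Equivalently, $0$ is a simple eigenvalue of $D^{-1/2}\Sigma D^{-1/2}$, and
all the other eigenvalues are at least $1$.
No coefficient $c>1$ can be placed on the right-hand side of
\eqref{eq:main} for all of these laws.
\end{theorem}

The spectral form was conjectured by \citet[Conjecture~3]{ahm2026}.
They showed that it implies correlated sampling with stretch $6$ on the
hypersimplex and $12$ on its at-most variant
\citep[Theorem~1 and Corollary~2]{ahm2026}, improving on the
$O(\log k)$ stretch of \citet{naor2026} for $k$-element sets.
Cesari and Colomboni first obtained \eqref{eq:main} with coefficient $1/2$
\citep[Corollary~1.3]{cc2026v1}, and then with coefficient $1$
\citep[Theorem~1.1]{cc2026}.
The latter is the only earlier proof of Theorem~\ref{thm:main} that we know.
The same paper derives sharp pseudoinverse and effective-resistance bounds
from the theorem, and the pseudoinverse bound is applied to adversarial
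$m$-set bandits by \citet{bcc2026}.
We do not repeat these deductions.

\subsection{Comparison with the original proof}

The theorem amounts to showing that $\Sigma-D$ has at most one negative
eigenvalue.
\citet[Lemma~4.2]{cc2026} do this by forming a low-rank correction $R$ of a
rescaling of $\Sigma-D$.
They show that $R$ has nonpositive off-diagonal entries and maps a positive
vector to a positive vector, and conclude by a sum of squares.
We keep this strategy, and the credit for it is theirs.
Our matrix $M$ should be regarded as their $R$ in another normalization, and
the factorization \eqref{eq:factorization} is a variant of one in their proof.

The simplification comes from two changes.
The main one is the positive vector.
In our normalization, theirs is $\1$.
To handle it, they expand a deletion sum by alternants, compute a full Schur
expansion by Pieri's rule, and transfer the result by a reciprocity formula
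\citep[Sections~2 and~3]{cc2026}.
We use instead a vector of the form
\[
 z_i=\alpha w_i+\beta+\frac{\gamma}{w_i},
\]
for which all of that work is replaced by the three-term identity
\eqref{eq:three-terms}.
The second change is to define $M$ as a Schur complement in a bordered
matrix.
This makes their condensation, two-deletion, and adjacent-minor identities
unnecessary, and it covers $m=1$ together with the other ranks.
Every fact that we need, apart from standard linear algebra, is proved below.

\subsection{Manuscript organization}

Section~\ref{sec:identities} records two classical facts about elementary
symmetric polynomials.
Section~\ref{sec:scalar} contains the scalar inequality, and
Section~\ref{sec:inertia} uses it to count the negative eigenvalues of the
bordered matrix.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Elementary symmetric polynomials}\label{sec:identities}

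For a list $a=(a_1,\ldots,a_n)$, possibly empty, and any integer $k$, let
$e_k(a)$ be the coefficient of $t^k$ in $\prod_j(1+a_jt)$.
Thus $e_k(a)=0$ unless $0\le k\le n$.
The lists $a_{-i}$ and $a_{-ij}$ are obtained by removing the entries with
those indices, so that
\begin{equation}\label{eq:recurrence}
 e_k(a)=e_k(a_{-i})+a_ie_{k-1}(a_{-i}).
\end{equation}

The first lemma is the elementary case of the total positivity studied by
\citet{asw1952}.

\begin{lemma}[Toeplitz minors]\label{lem:minors}
Let $a$ be a list of $n\ge0$ positive numbers.
All minors of the matrix $(e_{q-p}(a))_{p,q\in\mathbb Z}$ are nonnegative.
Moreover, for $s\ge1$, the minor
\[
 \tau_{s,k}(a)\coloneqq\det\bigl(e_{k+q-p}(a)\bigr)_{p,q=1}^s
\]
is positive when $0\le k\le n$.
\end{lemma}

\begin{proof}
For $n=0$ the matrix is the identity, and both claims hold.
By \eqref{eq:recurrence}, appending $x>0$ to $a$ adds $x$ times row $p+1$ to
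row $p$, for all $p$ at once.
Expand a new minor with rows $p_1<\cdots<p_s$ by multilinearity.
Each term is a power of $x$ times a determinant formed from old rows
$p'_1\le\cdots\le p'_s$, and this determinant is zero or an old minor.
Keeping only the terms in which no row or every row is shifted also gives
$\tau_{s,k}(a,x)\ge\tau_{s,k}(a)+x^s\tau_{s,k-1}(a)$.
Both claims follow by induction.
\end{proof}

In particular, the $2\times2$ minors give the log-concavity inequalities
\begin{equation}\label{eq:logconcave}
 e_k(a)e_\ell(a)\ge e_{k-h}(a)e_{\ell+h}(a)
 \qquad(k\le\ell,\ h\ge1).
\end{equation}

\begin{lemma}[Summation over deletions]\label{lem:sum}
For a list $a$ of length $n$, an integer $k$, and real numbers
$\alpha,\beta,\gamma$,
\begin{multline*}
 \sum_{j=1}^n(\alpha a_j^2+\beta a_j+\gamma)\,e_{k-1}(a_{-j})\\
 =-(k+1)\alpha\,e_{k+1}(a)+\bigl(\alpha e_1(a)+k\beta\bigr)e_k(a)
  +(n-k+1)\gamma\,e_{k-1}(a).
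\end{multline*}
\end{lemma}

\begin{proof}
Counting how often each monomial occurs gives
\[
 \sum_j e_{k-1}(a_{-j})=(n-k+1)e_{k-1}(a),\qquad
 \sum_j a_je_{k-1}(a_{-j})=k\,e_k(a).
\]
By \eqref{eq:recurrence} and the second formula with $k+1$ in place of $k$,
\[
 \sum_j a_j^2e_{k-1}(a_{-j})
 =\sum_j a_j\bigl(e_k(a)-e_k(a_{-j})\bigr)
 =e_1(a)e_k(a)-(k+1)e_{k+1}(a).\qedhere
\]
\end{proof}

\section{A scalar inequality}\label{sec:scalar}

From now on, $e_k$ without an argument means $e_k(w)$. Define
\[
 \alpha\coloneqq e_{m-1}e_m-e_{m-2}e_{m+1},\qquad
 \beta\coloneqq e_m^2-e_{m-2}e_{m+2},\qquad
 \gamma\coloneqq e_me_{m+1}-e_{m-1}e_{m+2}.
\]
These three numbers are nonnegative by \eqref{eq:logconcave}.
For $i\in[d]$, put $r_i\coloneqq e_m(w_{-i})/e_{m-1}(w_{-i})>0$.

\begin{lemma}\label{lem:scalar}
For every $i\in[d]$, we have $\alpha r_i^2-\beta r_i+\gamma\ge0$.
\end{lemma}

\begin{proof}
Write $r=r_i$ and $b_k\coloneqq e_k(w_{-i})-r\,e_{k-1}(w_{-i})$.
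Then $b_m=0$, and \eqref{eq:logconcave} with $h=1$ shows that $b_k\ge0$ for
$k<m$ and $b_k\le0$ for $k>m$.
By \eqref{eq:recurrence}, $e_k-re_{k-1}=b_k+w_ib_{k-1}$. Therefore
\begin{align}
 \alpha r^2-\beta r+\gamma
 &=(e_{m+1}-re_m)(e_m-re_{m-1})-(e_{m+2}-re_{m+1})(e_{m-1}-re_{m-2})
   \nonumber\\
 &=w_ib_{m+1}b_{m-1}-(b_{m+2}+w_ib_{m+1})(b_{m-1}+w_ib_{m-2})\nonumber\\
 &=(-b_{m+2})\,b_{m-1}+w_i(-b_{m+2})\,b_{m-2}+w_i^2(-b_{m+1})\,b_{m-2}.
   \label{eq:three-terms}
\end{align}
Each of the last three terms is nonnegative.
\end{proof}

\section{Inertia of the bordered matrix}\label{sec:inertia}

For a real symmetric matrix $P$, let $\nu(P)$ be the number of its negative
eigenvalues, counted with multiplicity.
This number is invariant under congruence and does not increase on passing
to a principal submatrix.
If $P$ is invertible and $Z$ is symmetric, block elimination gives the
formula of \citet{haynsworth1968},
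\begin{equation}\label{eq:inertia}
 \nu\begin{pmatrix}P&Q^\top\\ Q&Z\end{pmatrix}
 =\nu(P)+\nu\bigl(Z-QP^{-1}Q^\top\bigr).
\end{equation}

Summing \eqref{eq:law} over the sets that contain $i$, or both $i$ and $j$,
we obtain
\begin{equation}\label{eq:moments}
 \mu_i=\frac{w_ie_{m-1}(w_{-i})}{e_m}=\frac{w_i}{r_i+w_i},\qquad
 \mathbb E[X_iX_j]=\frac{w_iw_je_{m-2}(w_{-ij})}{e_m}\quad(i\ne j).
\end{equation}
Hence the matrix $G\coloneqq e_m(\Sigma-D+\mu\mu^\top)$ has entries
\[
 G_{ii}=e_m\mu_i^2,\qquad G_{ij}=w_iw_je_{m-2}(w_{-ij})\quad(i\ne j).
\]
We border it with three rows and columns. Set
\[
 T\coloneqq\begin{pmatrix}
 e_{m+2}&e_{m+1}&e_m\\ e_{m+1}&e_m&e_{m-1}\\ e_m&e_{m-1}&e_{m-2}
 \end{pmatrix},\qquad
 u_i\coloneqq w_i\begin{pmatrix}
 e_m(w_{-i})\\ e_{m-1}(w_{-i})\\ e_{m-2}(w_{-i})
 \end{pmatrix},\qquad
 B\coloneqq\begin{pmatrix}T&U^\top\\ U&G\end{pmatrix},
\]
where $U$ is the $d\times3$ matrix with rows $u_1^\top,\ldots,u_d^\top$.
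As motivation, note that apart from the entries $G_{ii}$, this is the Gram
matrix of $t^{-1}$, $1$, $t$, and the series $w_it/(1+w_it)$ for the form that
sends $(f,g)$ to the coefficient of $t^m$ in $fg\prod_j(1+w_jt)$.

\begin{lemma}\label{lem:inertia}
The matrix $B$ has exactly one negative eigenvalue.
\end{lemma}

\begin{proof}
Exchanging the first and last columns of $T$ shows that
$\det T=-\tau_{3,m}(w)$, which is negative by Lemma~\ref{lem:minors}.
So $\nu(T)$ is odd, and it is not $3$ because $T_{22}>0$.
Thus $\nu(T)=1$, and by \eqref{eq:inertia} it suffices to prove that
\[
 M\coloneqq G-UT^{-1}U^\top\succeq0.
\]

\medskip
\noindent\emph{Step 1: the off-diagonal entries are nonpositive.}
Fix $i\ne j$, and put
\[
 H\coloneqq\bigl(e_{m+4-p-q}(w_{-ij})\bigr)_{p,q=1}^4,\qquad
 L(x)\coloneqq\begin{pmatrix}
 1&x&0&0\\ 0&1&x&0\\ 0&0&1&x\\ 0&0&x&0
 \end{pmatrix}.
\]
By \eqref{eq:recurrence}, the $(p,q)$ entry of $L(w_i)H$ is
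$e_{m+4-p-q}(w_{-j})$ for $p\le3$, and $w_ie_{m+1-q}(w_{-ij})$ for $p=4$.
The same operation on the columns gives
\begin{equation}\label{eq:factorization}
 L(w_i)\,H\,L(w_j)^\top=\begin{pmatrix}T&u_j\\ u_i^\top&G_{ij}\end{pmatrix}.
\end{equation}
The right-hand side has determinant $M_{ij}\det T$.
On the left, $\det L(x)=-x^2$, and reversing the four columns of $H$, an even
permutation, shows that $\det H=\tau_{4,m-1}(w_{-ij})$.
Lemma~\ref{lem:minors} now yields
\begin{equation}\label{eq:off}
 M_{ij}=-w_i^2w_j^2\,\frac{\tau_{4,m-1}(w_{-ij})}{\tau_{3,m}(w)}\le0.
\end{equation}

\medskip
\noindent\emph{Step 2: a positive vector with nonnegative image.}
The vector $(-\alpha,\beta,-\gamma)$ is the cross product of the first and
last rows of $T$.
It is therefore orthogonal to both rows, and it is nonzero because $T$ is
invertible.
Since $\alpha,\beta,\gamma\ge0$, we get
\[
 z_j\coloneqq\alpha w_j+\beta+\frac{\gamma}{w_j}>0\qquad(j\in[d]).
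\]
We claim that $U^\top z=Ty$, where
\[
 y\coloneqq\bigl(-(m+1)\alpha,\ \ \alpha e_1+m\beta,\ \ (d-m+1)\gamma\bigr)^\top.
\]
Label the three coordinates by $k=m+1,m,m-1$.
Row $k$ of $T$ is then $(e_{k+1},e_k,e_{k-1})$, and entry $k$ of $u_j$ is
$w_je_{k-1}(w_{-j})$.
By Lemma~\ref{lem:sum}, entry $k$ of $U^\top z-Ty$ equals
\[
 (k-m)\bigl(-\alpha e_{k+1}+\beta e_k-\gamma e_{k-1}\bigr).
\]
The first factor vanishes for $k=m$, and the second vanishes for $k=m\pm1$ by
orthogonality.
This proves the claim, and so $Mz=Gz-Uy$.

Now fix $i$, and apply Lemma~\ref{lem:sum} to $w_{-i}$ with $k=m-1$:
\begin{align*}
 \sum_{j\ne i}G_{ij}z_j
 &=w_i\Bigl[-m\alpha\,e_m(w_{-i})
   +\bigl(\alpha(e_1-w_i)+(m-1)\beta\bigr)e_{m-1}(w_{-i})\\
 &\hspace{16mm}+(d-m+1)\gamma\,e_{m-2}(w_{-i})\Bigr]\\
 &=u_i^\top y+w_i\bigl[\alpha e_m(w_{-i})-(\alpha w_i+\beta)e_{m-1}(w_{-i})\bigr]\\
 &=u_i^\top y+e_m\mu_i\bigl[\alpha(r_i-w_i)-\beta\bigr].
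\end{align*}
Adding $G_{ii}z_i=e_m\mu_i^2z_i$ and using $\mu_i=w_i/(r_i+w_i)$, we find
\begin{align}
 (Mz)_i
 &=e_m\mu_i\left[\frac{\alpha w_i^2+\beta w_i+\gamma}{r_i+w_i}
     +\alpha(r_i-w_i)-\beta\right]\nonumber\\
 &=\frac{e_m\mu_i}{r_i+w_i}\bigl(\alpha r_i^2-\beta r_i+\gamma\bigr)\ge0,
 \label{eq:image}
\end{align}
where the inequality is Lemma~\ref{lem:scalar}.

\medskip
\noindent\emph{Step 3: a sum of squares.}
For every $f\in\mathbb R^d$, comparison of coefficients gives the standard
identity
\begin{equation}\label{eq:squares}
 f^\top Mf
 =\sum_{i<j}(-M_{ij})z_iz_j\left(\frac{f_i}{z_i}-\frac{f_j}{z_j}\right)^2
  +\sum_i\frac{(Mz)_i}{z_i}f_i^2.
\end{equation}
By \eqref{eq:off} and \eqref{eq:image}, no term is negative.
Hence $M\succeq0$.
\end{proof}

\section{The covariance bound and its sharpness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:moments}, the middle entry of $u_i$ is $e_m\mu_i$.
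Deleting the first and third rows and columns of $B$ therefore leaves
\[
 \begin{pmatrix}e_m&e_m\mu^\top\\ e_m\mu&G\end{pmatrix},
\]
in which the Schur complement of the positive corner $e_m$ is
$G-e_m\mu\mu^\top=e_m(\Sigma-D)$.
Lemma~\ref{lem:inertia} and \eqref{eq:inertia} give $\nu(\Sigma-D)\le1$.
By congruence, $N\coloneqq D^{-1/2}\Sigma D^{-1/2}$ has at most one
eigenvalue smaller than $1$.

Since $\1^\top X=m$ is constant, $\Sigma\1=0$.
So $N\xi=0$ for $\xi\coloneqq D^{1/2}\1$, and $\|\xi\|^2=V$.
This accounts for the one eigenvalue below $1$, and all eigenvalues of $N$ on
$\xi^\perp$ are at least $1$.
Equivalently,
\[
 N\succeq I-\frac{\xi\xi^\top}{V}.
\]
Multiplying on both sides by $D^{1/2}$ turns this into \eqref{eq:main},
because $D^{1/2}\xi=v$.

For optimality, take equal weights, as in \citet[Section~6.2]{cc2026}.
Symmetry and $\Sigma\1=0$ give $\Sigma_{ij}=-v_1/(d-1)$ for $i\ne j$, so
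\[
 \Sigma=\frac{d}{d-1}\left(D-\frac{vv^\top}{V}\right)\ne0.
\]
Any $c>1$ thus fails as soon as $d/(d-1)<c$.
\end{proof}

\paragraph{Strict inequality.}
\citet[Section~5]{cc2026} also show that the nonzero eigenvalues of $N$ are
strictly larger than $1$, and the proof above recovers this.
For $d=2$, the eigenvalues are $0$ and $2$ because $\operatorname{tr}N=2$.
Let $d\ge3$.
The positivity of $\tau_{2,k}(w_{-i})$ for $1\le k\le d-1$ says that
$e_k(w_{-i})/e_{k-1}(w_{-i})$ is strictly decreasing for $1\le k\le d$.
Hence $b_k>0$ for $0\le k<m$, and $b_k<0$ for $m<k\le d$.
The first term of \eqref{eq:three-terms} is then positive if $m\le d-2$, and
the last is positive if $m\ge2$.
At least one of these conditions holds, so $M$ is positive definite by
\eqref{eq:image} and \eqref{eq:squares}.
The three properties of $\nu$ stated in Section~\ref{sec:inertia} also hold
for the number of nonpositive eigenvalues.
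Repeating the count with this number shows that $N$ has only one eigenvalue
that is at most $1$.

\end{document}
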